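\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.4cm,right=3.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\bto}{\rightsquigarrow}

\title{A short proof of the central limit theorem for isolation by distance under varying population size}
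\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Forien and Wiederhold for a spatial $\Lambda$-Fleming-Viot process with locally regulated population size. It rests on one estimate, a fourth moment bound at a single site, which follows from convexity and a scalar differential inequality. With this bound, the fluctuations at any given time equal a real-valued martingale up to a vanishing error. Neither martingale measures nor spatial regularity of the population profile are needed. Second moments converge as well, and we deduce that the rescaled probability of identity converges to the Wright-Mal\'ecot formula, as Forien and Wiederhold conjectured.
\end{abstract}

\section{Introduction}

\paragraph{Isolation by distance}
When offspring settle close to their parents, the chance that two individuals carry the same neutral type falls with the distance between them. The classical description of this decay is due to Wright and Mal\'ecot (\cite{Wri43}, \cite{Mal48}). For the spatial $\Lambda$-Fleming-Viot process (\cite{Eth08}, \cite{BEV10}), Forien \cite{For22} showed that their formula can be read off from the Gaussian fluctuations of the population around its deterministic limit.

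\paragraph{Varying population size}
This approach needs no dual process. Forien and Wiederhold \cite{FW24} exploited this to treat a model in which reproduction events also change the local density. Their main result \cite[Theorem 3.3]{FW24} is a functional central limit theorem whose limit solves a linear stochastic partial differential equation. From the limit they computed a Wright-Mal\'ecot formula in which lineages drift towards densely populated regions, as in \cite{EKLRT24}. The convergence of the probability of identity to this formula was left open \cite[Conjecture 3.5]{FW24}.

\paragraph{The existing proof}
The only proof of the central limit theorem known to us is that of \cite{FW24}, which builds on \cite{FP17} and \cite{For22}. It controls the fluctuations first for the population size and then again with types. It represents them as stochastic convolutions against worthy martingale measures, proves convergence of these measures, and applies two limit theorems for such convolutions from \cite{For22}. Along the way it uses bounds on four spatial derivatives of the centring and of the integrands, and continuity of the integrands in their terminal time.

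\paragraph{Aim of this work}
We prove the same theorem, in every dimension and under the same scaling condition, with four short lemmas. There are three simplifications.
\begin{enumerate}
\item \emph{We look at one site.} A site is hit at rate $O(N\delta_N^{-2})$ and each hit changes it by $O(1/N)$. Dispersal is fast, but it is an averaging and cannot increase the largest fourth moment over all sites. This gives Lemma~\ref{lem:site}, which covers population size and types at once. It controls both the nonlinear part of the drift and the quadratic variation.
\item \emph{Test functions only need to be bounded.} Lemma~\ref{lem:site} involves only their supremum norm. It is therefore enough to know that the deterministic objects stay bounded and converge in $L^2$, without rates or derivatives. Lemma~\ref{lem:det} takes the place of \cite[Lemma 4.1 and Appendix B]{FW24}.
\item \emph{Tightness is read off from a fixed test function.} Having a fourth moment makes the quadratic error small in $L^2$. The drift is then bounded in $L^2$ and its time integral is H\"older continuous. A stochastic convolution never has to be studied as a process in its terminal time.
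\end{enumerate}
The only limit theorems we import are the central limit theorem for real martingales and Mitoma's criterion. Both are also used in \cite{FW24}. No result of \cite{FW24}, \cite{For22} or \cite{FP17} is assumed.

\paragraph{Ideas taken from earlier work}
Linearising a jump process around its deterministic flow is a classical method. See Kurtz \cite{Kur71}, and Kotelenez \cite{Kot88} and Blount \cite{Blo94} for reaction-diffusion systems. From \cite{FP17} and \cite{FW24} we keep the use of the linearised backward equation, and the idea of controlling the quadratic error by a local moment bound. Their bounds (\cite[Lemma 4.5]{FP17}, \cite[Lemmas 4.3 and 5.7]{FW24}) concern second moments of ball averages and are derived from stochastic convolutions. They are the closest predecessors of Lemma~\ref{lem:site}. The proof of Lemma~\ref{lem:det} is the usual Trotter-Kato argument.

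\paragraph{Outline}
Sections~\ref{sec:model} and~\ref{sec:results} contain the model and the statements. Section~\ref{sec:det} treats the deterministic equations, and Section~\ref{sec:semi} the single-site bound and the linearisation. The central limit theorem is proved in Section~\ref{sec:clt}. Section~\ref{sec:wmf} applies it to the probability of identity.

\section{Definition of the model} \label{sec:model}

\paragraph{State space}
Space is the torus $\T$, types lie in $[0,1]$, and $\lambda$ is Lebesgue measure on $[0,1]$. A state is a kernel $\rho(z,dk)$ of bounded mass. We define it at every $z \in \T$, which only amounts to choosing a representative of the state in \cite{FW24}. Let $\cB$ be the space of bounded Borel functions on $\T \times [0,1]$ with the supremum norm $\Vert\cdot\Vert_\infty$. It contains the bounded Borel functions of space alone and of type alone. For $\phi \in \cB$ and a possibly signed kernel $\rho$, put
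\[
\rho[\phi](z) := \int_{[0,1]} \phi(z,k)\,\rho(z,dk), \qquad
\langle \rho,\phi\rangle := \int_{\T} \rho[\phi](z)\,dz, \qquad
\cH\phi(z) := \int_0^1 \phi(z,k)\,dk .
\]
For two functions of space, $\langle\cdot,\cdot\rangle$ is the integral of their product.

\paragraph{Local averages}
Fix $u \in (0,1)$, $\mu, R>0$ and a positive sequence $\delta_N \to 0$. With $V_R$ the volume of a ball of radius $R$, set
\[
c := uV_R, \qquad \kappa_N := c\,\delta_N^{-2}.
\]
A bar over a function or a kernel denotes its spatial average over the ball of radius $\delta_N R$ around the point considered. By symmetry, $\langle \bar\rho,\phi\rangle = \langle\rho,\bar\phi\rangle$.

\paragraph{Growth function}
The density is regulated by a Borel function $(x,y) \mapsto r_x(y)$ from $\T\times\R_+$ to $\R$. Primes denote derivatives in $y$. If $n$ is a function of space, $r(n)$ means $x \mapsto r_x(n(x))$.

\begin{assumption} \label{ass}
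Each $r_x$ is twice continuously differentiable, and $r$, $r'$, $r''$ are bounded. Moreover $\inf_x r_x(0)>0$, and there is $n_{\max}$ with $(1+r_x(y))y \le n_{\max}$ for all $x,y$. The initial density $n_0$ is a Borel function with $0<\inf n_0 \le \sup n_0 \le n_{\max}$.
\end{assumption}

The conditions on $r$ follow from \cite[Assumption 2.1]{FW24}, and the proof given there takes $n_0 \equiv 1$. Choose $n_{\min} \in (0,\inf n_0]$ such that $r_x \ge 0$ on $[0,2n_{\min}]$ for all $x$, and let $I := [n_{\min},n_{\max}]$. We always take $N$ so large that $\delta_N \le 1$, $\delta_N^2 \sup|r| \le 1/2$ and balls of radius $\delta_NR$ embed in $\T$. Then
\[
f_x(y) := \big(1+\delta_N^2 r_x(y)\big)y = (1-\delta_N^2)y + \delta_N^2\big(1+r_x(y)\big)y
\]
maps $I$ into itself. The second expression gives the upper bound. For the lower bound, note that $f_x(y) \ge y$ if $y \le 2n_{\min}$, and that $f_x(y) \ge y/2$ always.

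\begin{definition} \label{def:model}
The process $\rho^N$ starts from $n_0\lambda$, and its population size is $n^N_t := \rho^N_t[1]$.
\begin{enumerate}
\item Reproduction: Events with centre in $dx$ occur at rate $N\delta_N^{-d-2}(\bar n^N(x)+1)\,dx$. A parental type $k$ is drawn from $\bar\rho^N(x,dk)/\bar n^N(x)$, and at every $z \in B(x,\delta_NR)$ the measure $\rho^N(z,\cdot)$ changes by
\begin{equation} \label{eq:jump}
\frac{u}{N(\bar n^N(x)+1)} \Big( f_x\big(\bar n^N(x)\big)\,\boldsymbol{\delta}_{k} - \rho^N(z,\cdot) \Big).
\end{equation}
Here $\boldsymbol{\delta}_k$ is the Dirac mass at $k$, and the state is evaluated just before the event.
\item Mutation: Between events, $\partial_t \rho^N_t = \mu(n^N_t\lambda - \rho^N_t)$.
\end{enumerate}
\end{definition}

This is the process with the generator given in \cite[Section 2]{FW24}, after the rescaling of \cite[Section 3.1]{FW24}. An event replaces $n^N(z)$ by a convex combination of two points of $I$. Hence $n^N$ stays in $I$, the total rate is bounded for each $N$, and the process is well defined.

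\section{Main results} \label{sec:results}

\subsection{Deterministic approximation of the population size}
Consider the operators, acting on the space variable,
\[
\cL^N\phi := \kappa_N\big(\bar{\bar\phi} - \phi\big), \qquad \cL := \sigma\Delta, \qquad \text{where } \sigma := \frac{cR^2}{d+2}.
\]
The centring $m^N$ and the limiting population size $n$ start from $n_0$ and solve
\begin{equation} \label{eq:mn}
\partial_t m^N_t = \cL^N m^N_t + c\,\av{r(\bar m^N_t)\,\bar m^N_t}, \qquad
\partial_t n_t = \cL n_t + c\,r(n_t)\,n_t,
\end{equation}
the latter in the mild sense. The right-hand sides equal $\kappa_N\big(\av{f(\bar m^N_t)} - m^N_t\big)$ and $\cL n_t + \kappa_N(f(n_t)-n_t)$. Variation of constants therefore expresses each solution as an average of values of $n_0$ and of $f$, and Picard iteration gives unique global solutions with values in $I$.

\subsection{Central limit theorem}
As in \cite{FW24}, we assume
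\begin{equation} \label{eq:scaling}
\theta_N := \big(N\delta_N^{d+2}\big)^{-1/2} \longrightarrow 0
\end{equation}
and study the fluctuations
\[
Z^N_t := \sqrt{N\delta_N^{2-d}}\; w^N_t, \qquad w^N_t := \rho^N_t - m^N_t\lambda .
\]
The limiting equation is
\begin{equation} \label{eq:spde}
dZ_t = \Big[ \cL Z_t + \big(c\,r(n_t) - \mu\big) Z_t + \big(\mu + c\,n_t r'(n_t)\big)\cH Z_t \Big]dt + dW_t, \qquad Z_0 = 0 .
\end{equation}
Here $\langle\cH Z_t,\phi\rangle = \langle Z_t,\cH\phi\rangle$, and $W$ is a centred Gaussian noise, white in time, whose covariance at time $t$ is the quadratic form
\begin{equation} \label{eq:Q}
\cQ_t(\phi) := c^2\int_{\T} \frac{n_t^2}{n_t+1}\Big(\cH(\phi^2) - (\cH\phi)^2\Big)dz .
\end{equation}
On test functions, the drift in \eqref{eq:spde} acts as $\cL+\cK_t$, where
\[
\cK_t\phi := c\big(r(n_t)\phi + n_t r'(n_t)\cH\phi\big) + \mu(\cH\phi-\phi).
\]
For $\phi \in \cB$, let $(U_{s,t}\phi)_{s \le t}$ be the bounded solution of the backward equation
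\begin{equation} \label{eq:U}
U_{s,t}\phi = e^{(t-s)\cL}\phi + \int_s^t e^{(\tau-s)\cL}\,\cK_\tau U_{\tau,t}\phi\;d\tau .
\end{equation}
It exists and is unique by Picard iteration. The mild solution of \eqref{eq:spde} is the Wiener integral $\langle Z_t,\phi\rangle = \int_0^t\langle dW_s, U_{s,t}\phi\rangle$. Its law is thus determined by the fact that any finite sum $\sum_i\langle Z_{t_i},\phi_i\rangle$ is a centred normal variable with variance
\begin{equation} \label{eq:law}
\int_0^\infty \cQ_s(g_s)\,ds, \qquad \text{where } g_s := \sum_i \one_{\{s \le t_i\}}\,U_{s,t_i}\phi_i .
\end{equation}

Let $\cB^2$ consist of those $\phi \in \cB$ which are twice continuously differentiable in space with bounded derivatives. Let $\cD'$ be the strong dual of $\cD := C^\infty(\T\times[0,1])$, and write $\mathbb{D}$ for Skorokhod spaces.

\begin{theorem}[{cf.\ \cite[Theorem 3.3]{FW24}}] \label{thm:clt}
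Under Assumption~\ref{ass} and \eqref{eq:scaling}, $Z^N$ converges in distribution in $\mathbb{D}(\R_+,\cD')$ to the mild solution $Z$ of \eqref{eq:spde}. Moreover:
\begin{enumerate}
\item[(i)] For $\phi_1,\dots,\phi_p \in \cB$ and $t_1,\dots,t_p \ge 0$, the vector $(\langle Z^N_{t_i},\phi_i\rangle)_{i \le p}$ converges in distribution to $(\langle Z_{t_i},\phi_i\rangle)_{i \le p}$, and its second moments converge to those of the limit.
\item[(ii)] For $\phi_1,\dots,\phi_p \in \cB^2$, the process $(\langle Z^N,\phi_i\rangle)_{i \le p}$ converges in distribution in $\mathbb{D}(\R_+,\R^p)$ to a continuous version of $(\langle Z,\phi_i\rangle)_{i \le p}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{FW24}, test functions are smooth in space and no topology in the type variable is specified. The proof there ends, as ours does, with Mitoma's criterion, which concerns nuclear spaces. Our proof applies unchanged to any nuclear Fr\'echet space $\cD \subset \cB^2$ that embeds continuously in $\cB$. Parts (i) and (ii) require no regularity in the type at all.
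\end{remark}

\subsection{Wright-Mal\'ecot formula}
Let $\psi_1,\psi_2$ be bounded probability densities on $\T$. Two individuals sampled with these spatial weights have the same type with probability
\[
P^N_t(\psi_1,\psi_2) := \E\left[\frac{\big\langle \rho^N_t\otimes\rho^N_t,\ (\psi_1\otimes\psi_2)\one_{\{k_1=k_2\}}\big\rangle}{\langle n^N_t,\psi_1\rangle\langle n^N_t,\psi_2\rangle}\right].
\]
Let $p_s = S_{s,t}\psi$ be the mild solution of $-\partial_s p_s = \cL p_s + c\,r(n_s)p_s$ with $p_t = \psi$. Following \cite[Section 7]{FW24}, put
\[
G_{s,t}\vartheta := n_s\,S_{s,t}(\vartheta/n_t), \qquad \vartheta_i := \frac{n_t\psi_i}{\langle n_t,\psi_i\rangle}.
\]

\begin{theorem} \label{thm:wmf}
Under the assumptions of Theorem~\ref{thm:clt}, for every $t \ge 0$,
\begin{equation} \label{eq:wmf}
\lim_{N\to\infty} N\delta_N^{2-d}P^N_t(\psi_1,\psi_2)
= c^2\int_0^t\!\!\int_{\T}\frac{e^{-2\mu(t-s)}}{n_s(z)+1}\,G_{s,t}\vartheta_1(z)\,G_{s,t}\vartheta_2(z)\,dz\,ds .
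\end{equation}
The function $q_s = G_{s,t}\vartheta_i$ is a weak solution of $-\partial_s q_s = A_s^*q_s$ with $q_t = \vartheta_i$, where $A_s = \sigma(\Delta + 2\nabla\log n_s\cdot\nabla)$.
\end{theorem}

The right-hand side of \eqref{eq:wmf} is the formula of \cite[Theorem 3.6]{FW24}. That it is the limit on the left is the content of \cite[Conjecture 3.5]{FW24}.

\medskip
In the proofs, times lie in an arbitrary fixed interval $[0,T]$. Constants $C$, and those implied by $O(\cdot)$, depend only on $T$ and the parameters of the model. They do not depend on $N$.

\section{Convergence of the deterministic equations} \label{sec:det}

The prelimiting counterpart of $\cK_t$ is
\[
\cK^N_t\phi := c\,\av{r(\bar m^N_t)\bar\phi + \bar m^N_t r'(\bar m^N_t)\cH\bar\phi} + \mu(\cH\phi-\phi).
\]
Both operators have norm at most $C$ on $\cB$ and on $L^2 := L^2(\T\times[0,1])$. Let $s \mapsto U^N_{s,t}\phi$ solve
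\begin{equation} \label{eq:UN}
-\partial_s U^N_{s,t}\phi = (\cL^N+\cK^N_s)U^N_{s,t}\phi, \qquad U^N_{t,t}\phi = \phi .
\end{equation}
For fixed $N$ this is a linear ordinary differential equation in $\cB$ with bounded, norm-continuous coefficients. Its solution satisfies \eqref{eq:U} with superscripts $N$. The Markov semigroups $e^{t\cL^N}$ and $e^{t\cL}$ are contractions on $\cB$ and on $L^2$, so Gr\"onwall's inequality gives
\begin{equation} \label{eq:Ubound}
\Vert U^N_{s,t}\phi\Vert_\infty + \Vert U_{s,t}\phi\Vert_\infty \le C\Vert\phi\Vert_\infty .
\end{equation}

Write $\phi^N \bto \phi$ if $(\phi^N)$ is bounded in $\cB$ and converges to $\phi$ in $L^2$. This convergence is preserved by sums, products, $\cH$ and composition with $r$ or $r'$. It also implies $\av{\phi^N} \bto \phi$, because the local averages are contractions of $L^2$ which converge strongly to the identity.

\begin{lemma} \label{lem:det}
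For all $s \le t$ and $\phi \in \cB$, we have $m^N_t \bto n_t$ and $U^N_{s,t}\phi \bto U_{s,t}\phi$.
\end{lemma}

\begin{proof}
Each coordinate of a uniform point in the unit ball has variance $1/(d+2)$. Taylor's formula therefore gives $\cL^N\psi \to \cL\psi$ for smooth $\psi$. The spatial Fourier modes are eigenfunctions of both operators. Hence $e^{t\cL^N} \to e^{t\cL}$ on products of a mode with a function of type, and by contractivity strongly on $L^2$.

After reversing time in the second claim, both claims concern uniformly bounded solutions of
\[
y^N_\tau = e^{\tau\cL^N}y_0 + \int_0^\tau e^{(\tau-s)\cL^N}F^N_s(y^N_s)\,ds
\]
and of the same equation without superscripts. In both cases
\[
\Vert F^N_s(y^N_s) - F^N_s(y_s)\Vert_{L^2} \le C\Vert y^N_s-y_s\Vert_{L^2}
\qquad\text{and}\qquad F^N_s(y_s) \bto F_s(y_s),
\]
with bounds uniform in $s$. For the first claim, $F^N_s(y) = c\,\av{r(\bar y)\bar y}$ on $I$-valued functions, and these properties follow from the rules above. For the second, $F^N_s = \cK^N_{t-s}$, and they follow from the same rules and the first claim. Now subtract the two equations. By dominated convergence and Fatou's lemma, the bounded function $\ell(\tau) := \limsup_N\Vert y^N_\tau-y_\tau\Vert_{L^2}$ satisfies $\ell(\tau) \le C\int_0^\tau \ell(s)\,ds$. Thus $\ell = 0$.
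\end{proof}

\section{Semimartingale decomposition of the fluctuations} \label{sec:semi}

In this section and the next we write $\rho$, $m$, $w$ for $\rho^N$, $m^N$, $w^N$. Integrate \eqref{eq:jump} against the rate of events and the law of the parent. The factors $\bar n^N+1$ cancel, and after adding mutation we find that, at every site, $\rho$ has drift
\begin{equation} \label{eq:drift}
b(\rho) := \cL^N\rho + c\,\av{r(\bar\rho[1])\,\bar\rho} + \mu\big(\rho[1]\lambda-\rho\big).
\end{equation}
By \eqref{eq:mn}, $\partial_t(m_t\lambda) = b(m_t\lambda)$. So $w$ starts from zero, has the same jumps as $\rho$, and has drift $b(\rho_t)-b(m_t\lambda)$.

\subsection{Bound at a single site}
Let $\varepsilon_N := (N\delta_N^2)^{-1}$, which tends to zero by \eqref{eq:scaling}.

\begin{lemma} \label{lem:site}
For all $t \le T$, $z \in \T$ and $\phi \in \cB$ with $\Vert\phi\Vert_\infty \le 1$,
\[
\E\big[w_t[\phi](z)^4\big] + \E\big[\bar w_t[\phi](z)^4\big] \le C\varepsilon_N^2 .
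\]
\end{lemma}

\begin{proof}
Let $v(t)$ be the supremum of $\E[w_t[h](z)^4]$ over all sites $z$ and all Borel functions $h:[0,1]\to[-1,1]$. By Jensen's inequality, any average of such variables $w_t[h](z)$, or of their absolute values, has fourth moment at most $v(t)$. Taking $h = \phi(z,\cdot)$, we see that it suffices to prove $v \le C\varepsilon_N^2$.

Fix $z$ and $h$, and put $X_t := w_t[h](z)$ and $\tilde X_t := \bar{\bar w}_t[h](z)$. By \eqref{eq:drift}, the real process $X$ has drift $\kappa_N(\tilde X_t-X_t)+Y_t$, where
\[
Y_t = c\,\av{r(\bar n^N_t)\,\bar w_t[h] + \big(r(\bar n^N_t)-r(\bar m_t)\big)\bar m_t\,\cH h}\,(z) + \mu\big(w_t[1](z)\,\cH h - X_t\big).
\]
Since $r$ is bounded and Lipschitz and $\bar n^N_t-\bar m_t = \bar w_t[1]$, we have $\E[Y_t^4] \le Cv(t)$. The jumps $J$ of $X$ occur at rate at most $CN\delta_N^{-2}$ and satisfy $|J| \le C/N$. As
\[
(X+J)^4 - X^4 - 4X^3J \le 8X^2J^2+3J^4,
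\]
Dynkin's formula gives, for almost every $t$,
\[
\frac{d}{dt}\E[X_t^4] \le \kappa_N\,\E\big[4X_t^3(\tilde X_t-X_t)\big] + 4\,\E[X_t^3Y_t] + C\varepsilon_N\big(\E[X_t^2]+N^{-2}\big).
\]
For the first term we use convexity, in the form $4X^3(\tilde X-X) \le \tilde X^4-X^4$. The second term is at most $Cv(t)$ by H\"older's inequality. The third is at most $C(v(t)+\varepsilon_N^2)$, because $N^{-2} \le \varepsilon_N$. Therefore
\[
\frac{d}{dt}\E[X_t^4] \le -\kappa_N\E[X_t^4] + (\kappa_N+C)v(t) + C\varepsilon_N^2 .
\]
For fixed $N$ the functions $t \mapsto \E[X_t^4]$ are Lipschitz uniformly in $z$ and $h$, so $v$ is continuous. Integrating from $X_0=0$ and taking the supremum over $z$ and $h$ yields
\[
v(t) \le V(t) := \int_0^t e^{-\kappa_N(t-s)}\big((\kappa_N+C)v(s)+C\varepsilon_N^2\big)\,ds .
\]
The large constant $\kappa_N$ now cancels:
\[
V' = -\kappa_NV + (\kappa_N+C)v + C\varepsilon_N^2 \le C(V+\varepsilon_N^2).
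\]
Hence $v(t) \le V(t) \le \varepsilon_N^2(e^{Ct}-1)$.
\end{proof}

\subsection{Representation of the fluctuations}
For a deterministic, bounded and jointly Borel family $g = (g_s)$ of test functions, let $M^N_t(g)$ be the sum $\sum_{s \le t}\langle Z^N_s-Z^N_{s-},g_s\rangle$ minus its compensator. This is a square-integrable real martingale.

\begin{lemma} \label{lem:lin}
If $g:[0,t]\to\cB$ is continuously differentiable, then
\begin{equation} \label{eq:semi}
\langle Z^N_t,g_t\rangle = M^N_t(g) + \int_0^t\Big(\big\langle Z^N_s,(\partial_s+\cL^N+\cK^N_s)g_s\big\rangle + \cE^N_s(g_s)\Big)ds,
\end{equation}
where the error satisfies $\E[\cE^N_s(\phi)^2] \le C\theta_N^2\Vert\phi\Vert_\infty^2$. In particular, for all $\phi \in \cB$,
\begin{equation} \label{eq:rep}
\E\Big[\big(\langle Z^N_t,\phi\rangle - M^N_t(U^N_{\cdot,t}\phi)\big)^2\Big] \le C\theta_N^2\Vert\phi\Vert_\infty^2 .
\end{equation}
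\end{lemma}

\begin{proof}
The paths of $Z^N$ have finitely many jumps and are differentiable in between. So the product rule gives \eqref{eq:semi} with
\[
\cE^N_s(\phi) := \sqrt{N\delta_N^{2-d}}\,\Big(\big\langle b(\rho_s)-b(m_s\lambda),\phi\big\rangle - \big\langle w_s,(\cL^N+\cK^N_s)\phi\big\rangle\Big).
\]
By linearity we may assume $\Vert\phi\Vert_\infty \le 1$. The dispersal and mutation terms of \eqref{eq:drift} are linear and cancel in this expression. The growth term contributes $c\int r(\bar\rho[1])\bar\rho[\bar\phi]\,dx$ to $\langle b(\rho),\phi\rangle$. We have $\bar\rho[1] = \bar m+\bar w[1]$ and $\bar\rho[\bar\phi] = \bar m\cH\bar\phi+\bar w[\bar\phi]$, so Taylor's formula gives
\[
r(\bar\rho[1])\,\bar\rho[\bar\phi] - r(\bar m)\,\bar m\cH\bar\phi
= \bar w\big[r(\bar m)\bar\phi + \bar m r'(\bar m)\cH\bar\phi\big] + O\big(\bar w[1]^2+\bar w[\bar\phi]^2\big).
\]
After multiplication by $c$ and integration over space, the first term on the right is the growth part of $\langle w,\cK^N\phi\rangle$. By Lemma~\ref{lem:site}, the second has norm at most $C\varepsilon_N$ in $L^2(\mathbb{P})$, uniformly in space. The bound on $\cE^N$ follows because $\sqrt{N\delta_N^{2-d}}\,\varepsilon_N = \theta_N$. For \eqref{eq:rep}, take $g_s = U^N_{s,t}\phi$ and use \eqref{eq:UN} and \eqref{eq:Ubound}.
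\end{proof}

\section{Proof of the central limit theorem} \label{sec:clt}

\subsection{Convergence of the martingales}
We use the martingale central limit theorem in the following form.

\begin{theorem}[{\cite[Theorem 7.1.4]{EK86}}] \label{thm:mclt}
Let $M^N$ be square-integrable real martingales starting from zero, whose jumps are bounded by constants tending to zero. Suppose that their predictable variations are continuous, and that $\langle M^N\rangle_t \to a(t)$ in probability for every $t$, with $a$ deterministic and continuous. Then $M^N$ converges in distribution in $\mathbb{D}(\R_+,\R)$ to the continuous centred Gaussian martingale with variance $a$.
\end{theorem}

\begin{lemma} \label{lem:mart}
For every $g$ we have $\E[M^N_t(g)^2] \le C\sup_s\Vert g_s\Vert_\infty^2$. If $\sup_{N,s}\Vert g^N_s\Vert_\infty<\infty$ and $g^N_s \bto g_s$ for every $s$, then $M^N(g^N)$ converges in distribution in $\mathbb{D}(\R_+,\R)$ to the continuous centred Gaussian martingale with variance $\int_0^t\cQ_s(g_s)\,ds$. Moreover, $\E[M^N_t(g^N)^2]$ converges to this variance.
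\end{lemma}

\begin{proof}
By \eqref{eq:jump}, an event with centre $x$ and parental type $k$ changes $\langle Z^N,\phi\rangle$ by
\[
\Big(\frac{\delta_N^{d+2}}{N}\Big)^{1/2}\frac{c}{\bar n^N(x)+1}\Big(f_x\big(\bar n^N(x)\big)\,\bar\phi(x,k) - \av{\rho[\phi]}(x)\Big).
\]
So the jumps of $M^N(g^N)$ tend to zero uniformly. Squaring and integrating against the rate gives $\langle M^N(g)\rangle_t = \int_0^t\Gamma^N_s(g_s)\,ds$, where, omitting the time index,
\[
\Gamma^N(\phi) = c^2\int_{\T}\int_{[0,1]}\frac{\big(f_x(\bar n^N(x))\,\bar\phi(x,k)-\av{\rho[\phi]}(x)\big)^2}{\bar n^N(x)+1}\,\frac{\bar\rho(x,dk)}{\bar n^N(x)}\,dx \le C\Vert\phi\Vert_\infty^2 .
\]
This proves the first assertion. Since $f_x(y) = y+O(\delta_N^2)$ on $I$, expanding the square yields
\[
\Gamma^N(\phi) = c^2\int_{\T}\frac{\bar\rho[1]\,\bar\rho[(\bar\phi)^2] - 2\,\bar\rho[\bar\phi]\;\av{\rho[\phi]} + \big(\av{\rho[\phi]}\big)^2}{\bar\rho[1]+1}\,dx + O\big(\delta_N^2\Vert\phi\Vert_\infty^2\big).
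\]
Take $\phi = g^N_s$. The integrand is a Lipschitz function of the four bounded quantities
\[
\bar\rho[1], \qquad \bar\rho[(\bar\phi)^2], \qquad \bar\rho[\bar\phi], \qquad \av{\rho[\phi]} .
\]
By Lemma~\ref{lem:site}, replacing $\rho$ by $m\lambda$ changes each of them by an amount which tends to zero in $L^4(\mathbb{P})$, uniformly in space. They then become
\[
\bar m, \qquad \bar m\,\cH\big((\bar\phi)^2\big), \qquad \bar m\,\cH\bar\phi, \qquad \av{m\,\cH\phi} .
\]
By Lemma~\ref{lem:det}, these converge in the sense of $\bto$ to $n_s$, $n_s\cH(g_s^2)$, $n_s\cH g_s$ and $n_s\cH g_s$. Comparing with \eqref{eq:Q}, we obtain $\Gamma^N_s(g^N_s) \to \cQ_s(g_s)$ in $L^1(\mathbb{P})$. By dominated convergence, $\langle M^N(g^N)\rangle_t \to \int_0^t\cQ_s(g_s)\,ds$ in $L^1(\mathbb{P})$. This gives the convergence of second moments, and Theorem~\ref{thm:mclt} gives the rest.
\end{proof}

\subsection{Finite-dimensional distributions}
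\begin{proof}[Proof of Theorem~\ref{thm:clt}(i)]
Take $T \ge \max_i t_i$ and $g^N_s := \sum_i\one_{\{s \le t_i\}}U^N_{s,t_i}\phi_i$. By \eqref{eq:rep} and \eqref{eq:scaling},
\[
\sum_i\langle Z^N_{t_i},\phi_i\rangle - M^N_T(g^N) \longrightarrow 0 \qquad\text{in } L^2(\mathbb{P}).
\]
By \eqref{eq:Ubound} and Lemma~\ref{lem:det}, Lemma~\ref{lem:mart} applies with the limit $g$ of \eqref{eq:law}. Thus the sum converges to $\sum_i\langle Z_{t_i},\phi_i\rangle$ in distribution, together with its second moment. Since each $\phi_i$ may be multiplied by an arbitrary constant, the Cram\'er-Wold device and polarisation give the claim.
\end{proof}

\subsection{Tightness}
\begin{proof}[Proof of Theorem~\ref{thm:clt}(ii)]
Combining \eqref{eq:rep}, \eqref{eq:Ubound} and the first assertion of Lemma~\ref{lem:mart}, we get
\begin{equation} \label{eq:L2}
\E\big[\langle Z^N_s,\psi\rangle^2\big] \le C\Vert\psi\Vert_\infty^2 \qquad\text{for all } s \le T,\ \psi \in \cB .
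\end{equation}
Let $\phi \in \cB^2$. With the constant family $g_s = \phi$, equation \eqref{eq:semi} reads
\[
\langle Z^N_t,\phi\rangle = M^N_t(\phi) + \int_0^t D^N_s\,ds, \qquad
D^N_s := \big\langle Z^N_s,(\cL^N+\cK^N_s)\phi\big\rangle + \cE^N_s(\phi).
\]
By Taylor's formula, $\Vert\cL^N\phi\Vert_\infty$ is bounded in $N$. Hence so is $\E\int_0^T(D^N_s)^2ds$, by \eqref{eq:L2} and Lemma~\ref{lem:lin}. Since
\[
\Big|\int_t^{t'}D^N_s\,ds\Big|^2 \le |t'-t|\int_0^T(D^N_s)^2\,ds,
\]
the integral terms are tight in $C([0,T])$ for every $T$, by the Arzel\`a-Ascoli theorem. The martingales $M^N(\phi)$ converge to a continuous process by Lemma~\ref{lem:mart}. Tightness with continuous limit points is preserved under sums and under forming vectors \cite[Corollary VI.3.33]{JS03}. So $(\langle Z^N,\phi_i\rangle)_{i \le p}$ is tight with continuous limit points, and part (i) identifies the limit.
\end{proof}

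\subsection{Conclusion of the proof}
\begin{theorem}[{Mitoma \cite{Mit83}; see also \cite[Theorem 6.15]{Wal86}}] \label{thm:mitoma}
Let $X^N$ be c\`adl\`ag processes in the strong dual $\cD'$ of a nuclear Fr\'echet space $\cD$. Suppose that $\langle X^N,\phi\rangle$ is tight in $\mathbb{D}(\R_+,\R)$ for every $\phi \in \cD$, and that all vectors $(\langle X^N_{t_i},\phi_i\rangle)_{i \le p}$ converge in distribution. Then $X^N$ converges in distribution in $\mathbb{D}(\R_+,\cD')$.
\end{theorem}

The paths of $Z^N$ are c\`adl\`ag in total variation, hence in $\cD'$. As $\cD \subset \cB^2$, parts (i) and (ii) verify the hypotheses of Theorem~\ref{thm:mitoma} and show that the limit is $Z$. This completes the proof of Theorem~\ref{thm:clt}. \qed

\section{Proof of the Wright-Mal\'ecot formula} \label{sec:wmf}

The link between identity and fluctuations is due to \cite{For22}. We combine it with the standard device of averaging over random signs, which replaces the indicator of the diagonal by a product of two bounded test functions.

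\begin{proof}[Proof of Theorem~\ref{thm:wmf}]
The process can be constructed in the form
\[
\rho^N_t(z,\cdot) = a^0_t(z)\lambda + \sum_{j \ge 1}a^j_t(z)\,\boldsymbol{\delta}_{K_j},
\]
with finitely many non-zero terms. An event at $x$ selects the index $j \ge 0$ with probability $\av{a^j}(x)/\bar n^N(x)$. The offspring mass goes to $a^j$ if $j \ge 1$, and to the first unused index if $j=0$. Mutation moves mass to $a^0$. These rules do not involve the labels, so we can take the $K_j$ to be independent uniform variables, independent of the masses $a = (a^j)_{j \ge 0}$.

Let $h := \one_{[0,1/2)}-\one_{[1/2,1]}$ and $\xi^N_i := \langle Z^N_t,\psi_ih\rangle$. As $\cH h = 0$,
\[
\xi^N_i = \sqrt{N\delta_N^{2-d}}\,\sum_{j \ge 1}h(K_j)\,\langle a^j_t,\psi_i\rangle .
\]
The $h(K_j)$ are independent fair signs, so
\[
\E[\xi^N_1\xi^N_2 \mid a] = N\delta_N^{2-d}\sum_{j \ge 1}\langle a^j_t,\psi_1\rangle\langle a^j_t,\psi_2\rangle .
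\]
The labels are almost surely distinct, so the last sum is the numerator in the definition of $P^N_t$. Since $n^N_t$ is a function of $a$, we obtain the exact identity
\begin{equation} \label{eq:identity}
N\delta_N^{2-d}P^N_t(\psi_1,\psi_2) = \E\left[\frac{\xi^N_1\xi^N_2}{\langle n^N_t,\psi_1\rangle\langle n^N_t,\psi_2\rangle}\right].
\end{equation}

By Theorem~\ref{thm:clt}(i), $(\xi^N_1,\xi^N_2)$ converges in distribution together with its second moments. Hence the squares $(\xi^N_i)^2$ are uniformly integrable, and so is $\xi^N_1\xi^N_2$. Each factor $\langle n^N_t,\psi_i\rangle$ is at least $n_{\min}$, and tends to $\langle n_t,\psi_i\rangle$ in probability by Lemmas~\ref{lem:det} and~\ref{lem:site}. We may therefore pass to the limit in \eqref{eq:identity}. Using $\cH h = 0$ again, we have $U_{s,t}(\psi_ih) = e^{-\mu(t-s)}h\,S_{s,t}\psi_i$. By \eqref{eq:Q} and \eqref{eq:law}, the limit equals
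\[
c^2\int_0^t\!\!\int_{\T}\frac{e^{-2\mu(t-s)}}{n_s+1}\;\frac{n_sS_{s,t}\psi_1}{\langle n_t,\psi_1\rangle}\;\frac{n_sS_{s,t}\psi_2}{\langle n_t,\psi_2\rangle}\,dz\,ds,
\]
which is the right-hand side of \eqref{eq:wmf}.

It remains to check the equation for $q_s = n_sp_s$, where $p_s = S_{s,t}(\vartheta_i/n_t)$. This is the calculation of \cite[Lemma 7.2]{FW24} in divergence form. Both $n$ and $p$ solve heat equations with bounded data and bounded sources. They therefore lie in $L^2([0,t],H^1)$ and have time derivatives in $L^2([0,t],H^{-1})$, so the product rule holds in the sense of distributions. The growth terms cancel, leaving
\[
-\partial_sq_s = \sigma\,\nabla\cdot(n_s\nabla p_s - p_s\nabla n_s) = \sigma\,\nabla\cdot(\nabla q_s - 2q_s\nabla\log n_s) = A_s^*q_s . \qedhere
\]
\end{proof}

\end{document}
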